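\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]

\begin{document}

\title{Recursive B\"acklund transformations for the nonstationary
Schr\"odinger equation as Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorems of Boiti, Pempinelli, Pogrebkov, and
Prinari on $n$ recursive binary B\"acklund transformations of a decaying
potential. The rule by which a single transformation changes the constants of
integration at infinity is found. This rule turns the recursion into Gaussian
elimination, so that regularity, asymptotics, and determinant formulas follow
from one induction. The Jost solutions are shown to be bounded on the plane,
and their modified integral equation is derived from this bound.
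\end{abstract}

\section{Introduction}

This article concerns the nonstationary Schr\"odinger equation
\begin{equation}
(i\partial_2+\partial_1^2-u(x))\phi=0,\qquad x=(x_1,x_2),\quad
\partial_j=\partial_{x_j},\label{schr}
\end{equation}
which is the linear problem of the KPI equation. Let $u$ be real and belong to
the Schwartz class. For $k=k_\Re+ik_\Im$, $k_\Im\neq0$, the Jost solution is
\[
\Phi(x,k)=E_k(x)\chi(x,k),\qquad E_k(x)=e^{-ikx_1-ik^2x_2},
\]
where $\chi$ solves $\chi=1+G_0*(u\chi)$ with~\cite{Manakov}
\begin{equation}
G_0(x,k)=\frac{\sgn x_2}{2\pi i}\int d\alpha\,\theta(\alpha k_\Im x_2)
e^{i\alpha x_1-i\alpha(\alpha-2k)x_2}\label{green}
\end{equation}
and $\theta$ is the Heaviside function. As in~\cite{BPPP}, the direct problem
for $u$ is supposed to be solved (see~\cite{Zhou}): $\chi$ is analytic in $k$
and bounded on the $x$-plane, locally uniformly in $k$. Then $\chi$ is smooth
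and\footnote{The Fourier transform of $G_0$ is $1/p$, where
$p(\alpha,\eta)=2k\alpha-\alpha^2-\eta$, and
$|\alpha|+|\eta|\le\mathrm{const}\,(|p|+|p|^2)$. So $1/p$ is locally
integrable, and the low-frequency part of $\chi-1$ obeys~(\ref{decay}) by the
Riemann--Lebesgue lemma. If $u\chi$ is in the Sobolev space $H^r$, then the
high-frequency part is in $H^{r+1/2}$, and hence so is $u\chi$. Start from
$r=0$ and iterate.}
\begin{equation}
\chi-1\ \text{ and all its $x$-derivatives tend to $0$ as }|x|\to\infty.
\label{decay}
\end{equation}

Boiti, Pempinelli, Pogrebkov, and Prinari~\cite{BPPP} superimposed $n$ solitons
on this background by iterating the binary B\"acklund
transformation~\cite{MS}, with parameters $\lambda_1,\dots,\lambda_n$ in both
half planes. Their Theorem~2.1 states that the recursion is regular and
produces Jost solutions. The new potentials do not decay, and ``Jost solution''
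refers to the modified integral equation of~\cite{towards},
\begin{equation}
\chi(x,k)=1+\int_{-k_\Im\infty}^{x_1}dy_1\int dx'\,
\partial_{y_1}G_0(y_1-x_1',x_2-x_2',k)\,u(x')\chi(x',k).\label{modified}
\end{equation}
A real factor in front of $\infty$ always indicates its sign. Their Theorem~3.1
solves the recursion by determinants. The proofs take two inductions and twelve
lemmas. They use the asymptotics of an $n\times n$ determinant, the Cauchy
determinant, and identities for minors.

The algebraic side of the subject is well known. Iterated binary
transformations lead to Gram type determinants~\cite{MS,OS}. A particularly
short formulation is that of Gilson and Nimmo~\cite[Eqs.~(15)--(17)]{GN}, where
the primitives of products of solutions transform as Schur complements. We use
this idea. It leaves the constants of integration unspecified, however, whereas
the recursion of~\cite{BPPP} fixes them at an end of the $x_1$-axis that varies
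from one integral to another. Controlling these constants is the main labor
in~\cite{BPPP}. Two other approaches avoid the recursion instead of solving it.
One is the vectorial transformation of Liu and Ma\~nas~\cite{LM}, whose
regularity criterion covers parameters in one half plane. The other is the
twisting operator of~\cite{BPP}, which rests on the theory of the extended
resolvent.

Our observation is that the constants of integration obey a closed elimination
rule of their own. It comes from the $\theta$-term in Eq.~(\ref{key}) below,
which is found by taking one scalar limit. With this rule both theorems follow
from a single induction, and no asymptotics of matrices or determinants is
needed.

In Sec.~2 we state the first theorem and study one transformation. In Sec.~3 we
state the second theorem and prove everything except Eq.~(\ref{modified}). We
also obtain the relation between the parameters of the two theorems, part of
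which was omitted in~\cite{BPPP}. Sec.~4 is needed only for
Eq.~(\ref{modified}); it supplies the estimates behind the formal integration
by parts in~\cite{BPPP}. No result of~\cite{BPPP} is used.

\section{Recursion procedure}

Let complex numbers $\lambda_n$, real numbers $c_n$, and functions $B_n(k)$,
$n\ge1$, be given, with
\begin{gather}
|\lambda_{1\Im}|>|\lambda_{2\Im}|>\dots>0,\label{order}\\
c_n\lambda_{n\Im}>0.\label{sign}
\end{gather}
Start from $u_0=u$, $F_0=\Phi$, $f_0=0$. Put $\phi_n=F_n+f_n$ and
$\psi_n(x)=\phi_{n-1}(x,\lambda_n)$, and define
\begin{align}
\Delta_n&=c_n+\int_{-\lambda_{n\Im}\infty}^{x_1}dx_1'\,|\psi_n|^2,\qquad
g_n=\frac{\psi_n}{\Delta_n},\qquad
u_n=u_{n-1}-2\partial_1^2\log|\Delta_n|,\label{recD}\\
F_n(x,k)&=F_{n-1}(x,k)-g_n\int_{-(k_\Im+\lambda_{n\Im})\infty}^{x_1}dx_1'\,
\overline{\psi}_nF_{n-1},\label{recF}\\
f_n(x,k)&=f_{n-1}(x,k)-g_n\Bigl[B_n(k)+\int_{-\lambda_{n\Im}\infty}^{x_1}dx_1'\,
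\overline{\psi}_nf_{n-1}\Bigr].\label{recf}
\end{align}
Throughout, $k_\Im\ne0$ and $k_\Im+\lambda_{j\Im}\neq0$ for the $\lambda_j$
involved. By~(\ref{order}) the values $k=\lambda_m$ are allowed.

\begin{Theorem}\label{T1}
Under conditions (\ref{order}) and (\ref{sign}) the following holds for every
$n\ge1$.
\begin{enumerate}
\item The integrals in (\ref{recD})--(\ref{recf}) converge and are smooth in
$x$, and $\lambda_{n\Im}\Delta_n>0$. The function $F_n$ and the integral
in~(\ref{recF}) are analytic in $k$. The function $f_n$ and the integral
in~(\ref{recf}) depend on $k$ only through $B_1(k),\dots,B_n(k)$, and linearly.
\item One has
\begin{equation}
\lim_{x_1\to\pm k_\Im\infty}\frac{F_n(x,k)}{E_k(x)}=a_n(\pm,k):=
\prod_{j=1}^n\Bigl(\frac{k-\lambda_j}{k-\bar\lambda_j}\Bigr)
^{\theta(\pm k_\Im\lambda_{j\Im})}.\label{an}
\end{equation}
\item With $a_0=1$, there are finite nonzero limits
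\[
\lim_{x_1\to\lambda_{n\Im}\infty}\overline{E}_{\lambda_n}g_n=
\frac{2\lambda_{n\Im}}{\overline{a_{n-1}(+,\lambda_n)}},\qquad
\lim_{x_1\to-\lambda_{n\Im}\infty}\frac{g_n}{E_{\lambda_n}}=
\frac{a_{n-1}(-,\lambda_n)}{c_n}.
\]
\item The integral
$b_n(k)=\sgn\lambda_{n\Im}\int_{-\infty}^{\infty}dx_1\,\overline\psi_nf_{n-1}$
converges and does not depend on $x_2$, and
\[
\lim_{x_1\to\lambda_{n\Im}\infty}\frac{f_n}{g_n}=-B_n(k)-b_n(k),\qquad
\lim_{x_1\to-\lambda_{n\Im}\infty}\frac{f_n}{g_n}=-B_n(k).
\]
\item $F_n$, $f_n$, $g_n$, and $\phi_n$ solve~(\ref{schr}) with the real smooth
potential $u_n=u-2\partial_1^2\log|\Delta_1\cdots\Delta_n|$.
\item $\chi_n=F_n/(E_k\,a_n(-,k))$ obeys~(\ref{modified}) with $u_n$ in place
of $u$.
\end{enumerate}
\end{Theorem}

This is Theorem~2.1 of~\cite{BPPP}, where the limits in statements 2 and 4 are
also called nonzero. As the formulas show, that holds with the evident
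exceptions, such as $k=\lambda_j$ in~(\ref{an}) or $B_n(k)=0$.

In preparation for the proof we examine one step. In Secs.~2 and~3, limits and
the symbols $O$, $o$ refer to $|x_1|\to\infty$ and are uniform for bounded
$x_2$. Thus $|E_\kappa|$ is of order $e^{\kappa_\Im x_1}$. Let $v$ be a real
smooth potential. We say that a smooth solution $\phi$ of~(\ref{schr}) with
potential $v$ has \emph{type} $\kappa\in\mathbb C$ if, for some constants
$\phi^\pm$ (possibly zero),
\[
\phi/E_\kappa\to\phi^\pm\quad(x_1\to\pm\infty),\qquad
\partial_1\phi=O(E_\kappa).
\]
The type is regarded as part of the data. By~(\ref{decay}), $\Phi(x,k)$ has type
$k$ and both of its limits equal $1$. For solutions $\psi$, $\phi$ of types
$\lambda$, $\kappa$ with $\lambda_\Im+\kappa_\Im\ne0$, put
\begin{equation}
\langle\psi,\phi\rangle=\int_{-(\lambda_\Im+\kappa_\Im)\infty}^{x_1}dx_1'\,
\overline\psi\phi
=\overline E_\lambda E_\kappa\int_{-(\lambda_\Im+\kappa_\Im)\infty}^{0}dt\,
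e^{i(\bar\lambda-\kappa)t}\,
\frac{\overline\psi\phi}{\overline E_\lambda E_\kappa}(x_1+t,x_2).\label{pair}
\end{equation}
By dominated convergence,
\begin{equation}
\frac{\langle\psi,\phi\rangle}{\overline E_\lambda E_\kappa}\to
\frac{\overline{\psi^\pm}\phi^\pm}{i(\bar\lambda-\kappa)},\qquad
x_1\to\pm\infty.\label{pairlim}
\end{equation}
Equation~(\ref{schr}) gives $i\partial_2(\overline\psi\phi)=-\partial_1W$, where
$W=\overline\psi\,\partial_1\phi-\phi\,\partial_1\overline\psi$. Since $W$
vanishes at the lower limit of~(\ref{pair}),
\begin{equation}
\partial_1\langle\psi,\phi\rangle=\overline\psi\phi,\qquad
i\partial_2\langle\psi,\phi\rangle=-W.\label{pairder}
\end{equation}
In particular, $\langle\psi,\phi\rangle$ is smooth.

Now let $\psi$ have type $\lambda$ with $\psi^\pm\neq0$, let $c\lambda_\Im>0$,
and write $s=\sgn\lambda_\Im$. Put
\[
\Delta=c+\langle\psi,\psi\rangle,\qquad g=\psi/\Delta,\qquad
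\tilde v=v-2\partial_1^2\log|\Delta|.
\]
Both terms of $\Delta$ have sign $s$, so $s\Delta\ge|c|>0$. A pair $(\phi,b)$,
consisting of a solution of type $\kappa$ and a complex number, is called
\emph{admissible} if either $|\kappa_\Im|<|\lambda_\Im|$, or $b=0$ and
$\kappa_\Im+\lambda_\Im\ne0$. For such a pair put
\[
\omega=b+\langle\psi,\phi\rangle,\qquad\tilde\phi=\phi-g\,\omega.
\]

\begin{Lemma}\label{step}
(i) $g$ and $\tilde\phi$ solve~(\ref{schr}) with potential $\tilde v$.

(ii) $\overline E_\lambda g\to2\lambda_\Im/\overline{\psi^s}$ as
$x_1\to s\infty$, and $g/E_\lambda\to\psi^{-s}/c$ as $x_1\to-s\infty$. Both $g$
and $\partial_1g$ are $O(e^{-|\lambda_\Im x_1|})$. The solution $\tilde\phi$ has
type $\kappa$, with
\begin{equation}
\tilde\phi^{\,s}=\frac{\kappa-\lambda}{\kappa-\bar\lambda}\,\phi^s,\qquad
\tilde\phi^{\,-s}=\phi^{-s}.\label{blaschke}
\end{equation}

(iii) If $(\phi',b')$ is a second admissible pair, of type $\kappa'$ with
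$\kappa'_\Im+\kappa_\Im\neq0$, then
\begin{equation}
\langle\tilde\phi',\tilde\phi\rangle=\langle\phi',\phi\rangle
-\frac{\overline{\omega'}\,\omega}{\Delta}
+\theta\bigl(\lambda_\Im(\kappa'_\Im+\kappa_\Im)\bigr)
\frac{\overline{b'}\,b}{c}.\label{key}
\end{equation}
\end{Lemma}

{\sl Proof}. (i) Let $H=i\partial_2+\partial_1^2$. By~(\ref{pairder}),
$H\omega=2\phi\,\partial_1\overline\psi$. As
$g\overline\psi=\partial_1\log|\Delta|$, we find
\[
H(g\omega)=\omega Hg+2\phi\,\partial_1(g\overline\psi)
=\omega Hg+(v-\tilde v)\phi.
\]
The same computation with $(\psi,\Delta)$ in place of $(\phi,\omega)$ reads
$v\psi=\Delta Hg+(v-\tilde v)\psi$, that is, $Hg=\tilde vg$. The displayed
identity then gives $H\tilde\phi=\tilde v\tilde\phi$.

(ii) Admissibility implies that $b=o(E_\lambda E_\kappa)$ at $s\infty$ and
$bE_\lambda=o(E_\kappa)$ at $-s\infty$. Hence by~(\ref{pairlim})
\begin{align}
x_1\to s\infty:&\quad
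\frac{\Delta}{|E_\lambda|^2}\to\frac{|\psi^s|^2}{2\lambda_\Im},\quad
\frac{\omega}{\overline E_\lambda E_\kappa}\to
\frac{\overline{\psi^s}\phi^s}{i(\bar\lambda-\kappa)};\label{end1}\\
x_1\to-s\infty:&\quad
\Delta\to c,\quad\omega=b+O(E_\lambda E_\kappa),\quad
E_\lambda\omega=o(E_\kappa).\label{end2}
\end{align}
This gives the limits of $g$. It also shows that $g\omega/E_\kappa$ tends to
$\phi^s(\bar\lambda-\lambda)/(\bar\lambda-\kappa)$ at $s\infty$ and to $0$ at
$-s\infty$, which is~(\ref{blaschke}). The ratio $|\psi|^2/\Delta$ is $O(1)$,
and $e^{-|\lambda_\Im x_1|}\omega=O(E_\kappa)$. So the bounds on the derivatives
follow from
\[
\partial_1g=\frac{\partial_1\psi}{\Delta}-\frac{|\psi|^2}{\Delta}\,g,\qquad
\partial_1\tilde\phi=\partial_1\phi-\omega\,\partial_1g
-\frac{|\psi|^2}{\Delta}\,\phi.
\]

(iii) Differentiation gives
$\partial_1(\overline{\omega'}\omega/\Delta)
=\overline{\phi'}\phi-\overline{\tilde\phi'}\tilde\phi$. It remains to find the
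limit of $\overline{\omega'}\omega/\Delta$ at the end
$-(\kappa'_\Im+\kappa_\Im)\infty$, where $E_{\kappa'}E_\kappa\to0$. If this end
is $s\infty$, the ratio is $O(E_{\kappa'}E_\kappa)$ by~(\ref{end1}), and the
limit is $0$. If it is $-s\infty$, then~(\ref{end2}) and the relations
$bE_\lambda=o(E_\kappa)$, $b'E_\lambda=o(E_{\kappa'})$ give
$\overline{\omega'}\omega=\overline{b'}b+o(E_{\kappa'}E_\kappa)$. The limit is
then $\overline{b'}b/c$. \hfill$\square$

\section{Resolution of the recursion relations}

Let $\|c_{l,m}\|$ be a Hermitian matrix and let $\gamma_l(k)$ be functions with
\begin{equation}
\gamma_l(\lambda_m)=c_{l,m},\qquad l<m.\label{compat}
\end{equation}
(In~\cite{BPPP} this is required for all $l,m$.) Introduce the matrix
\[
A_n(x)=\bigl\|c_{l,m}+\langle\Phi(\cdot,\lambda_l),\Phi(\cdot,\lambda_m)\rangle
\bigr\|_{l,m=1}^n,\qquad\det A_0=1,
\]
and the row $\Phi(x)=(\Phi(x,\lambda_1),\dots,\Phi(x,\lambda_n))$. Let
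$\beta(x,k)$, $\gamma(k)$, and $e_n$ be the columns with entries
$\langle\Phi(\cdot,\lambda_l),\Phi(\cdot,k)\rangle$, $\gamma_l(k)$, and
$\delta_{l,n}$, where $l\le n$. Let $C_n(\pm)$ be the matrix of those $c_{l,m}$,
$l,m\le n$, for which $\pm\lambda_{l\Im}>0$ and $\pm\lambda_{m\Im}>0$. An empty
determinant equals $1$. The regularity condition is
\begin{equation}
\pm C_n(\pm)>0,\qquad n=1,2,\dots\label{pos}
\end{equation}
Finally, with $s=\sgn\lambda_{n\Im}$, put
\begin{equation}
c_n=\frac{\det C_n(s)}{\det C_{n-1}(s)},\qquad
B_n(k)=\frac{\det C_n(s;k)}{\det C_{n-1}(s)},\label{param}
\end{equation}
where $C_n(s;k)$ is $C_n(s)$ with the entries $c_{l,n}$ of its last column
replaced by $\gamma_l(k)$.

\begin{Theorem}\label{T2}
Assume (\ref{order}), (\ref{compat}), and (\ref{pos}). Then the
parameters~(\ref{param}) obey~(\ref{sign}), one has
$\det A_n(x)\prod_{l=1}^n\lambda_{l\Im}>0$ for all $x$, and the recursion
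(\ref{recD})--(\ref{recf}) with these parameters is solved by
\begin{gather}
\Delta_n=\frac{\det A_n}{\det A_{n-1}},\qquad
u_n=u-2\partial_1^2\log|\det A_n|,\label{solD}\\
F_n=\frac1{\det A_n}\begin{vmatrix}A_n&\beta(x,k)\\ \Phi(x)&\Phi(x,k)\end{vmatrix},
\qquad
f_n=\frac1{\det A_n}\begin{vmatrix}A_n&\gamma(k)\\ \Phi(x)&0\end{vmatrix},
\label{solF}\\
g_n=\frac{-1}{\det A_n}\begin{vmatrix}A_n&e_n\\ \Phi(x)&0\end{vmatrix}.
\label{solg}
\end{gather}
Conversely, all $c_n$ obeying~(\ref{sign}) and all $B_n(k)$ arise in this way.
\end{Theorem}

We use one fact about determinants. Let a rectangular matrix $M^0$ undergo
Gaussian elimination,
\begin{equation}
M^n_{l,m}=M^{n-1}_{l,m}-\frac{M^{n-1}_{l,n}M^{n-1}_{n,m}}{M^{n-1}_{n,n}},
\qquad l,m>n,\label{gauss}
\end{equation}
and let $M_n$ be its upper left $n\times n$ block. As long as the pivots
$M^{j-1}_{j,j}$ used are nonzero,
\begin{equation}
\det M_n=\prod_{j=1}^nM^{j-1}_{j,j},\qquad
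M^n_{l,m}=\frac1{\det M_n}
\begin{vmatrix}M_n&M^0_{*,m}\\ M^0_{l,*}&M^0_{l,m}\end{vmatrix},\label{minors}
\end{equation}
where $*$ runs over $1,\dots,n$. Indeed, the row operations make both
determinants triangular without changing them.

Fix $N$ and $k$. Below, $l$ runs over $1,\dots,N$. The index $m$ runs over
$1,\dots,N$ and two further symbols $F$ and $f$, which count as larger than $N$.
To each $m$ we attach a solution $y^0_m$, its type $\kappa_m$, and a column of
constants $c^0_{l,m}$:
\[
\begin{array}{c|ccc}
 & m\le N & m=F & m=f\\ \hline
y^0_m & \Phi(x,\lambda_m) & \Phi(x,k) & 0\\
\kappa_m & \lambda_m & k & 0\\
c^0_{l,m} & c_{l,m} & 0 & \gamma_l(k)
\end{array}
\]
The constants are transformed by the rule that~(\ref{key}) suggests:
\begin{equation}
c^n_{l,m}=c^{n-1}_{l,m}-
\theta\bigl(\lambda_{n\Im}(\lambda_{l\Im}+\kappa_{m\Im})\bigr)
\frac{c^{n-1}_{l,n}c^{n-1}_{n,m}}{c^{n-1}_{n,n}},\qquad l,m>n.\label{rule}
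\end{equation}
This rule preserves the Hermitian symmetry for $l,m\le N$ and the equality
$c^n_{l,F}=0$.

\begin{Lemma}\label{constants}
Rule~(\ref{rule}) is well defined, $c^{n-1}_{n,n}=c_n$,
$c^{n-1}_{n,f}=B_n(k)$, and (\ref{sign}) holds.
\end{Lemma}

{\sl Proof}. Fix a sign $s$. Keep only the rows and numbered columns whose
$\lambda_\Im$ has sign $s$, together with column $f$. On this block
$\lambda_{l\Im}+\kappa_{m\Im}$ has sign $s$. So step $n$ leaves the block
unchanged if $s\lambda_{n\Im}<0$, and is the step~(\ref{gauss}) inside the block
otherwise. Thus~(\ref{minors}), applied to the block, gives the
ratios~(\ref{param}). By~(\ref{pos}) the leading minors of $sC_N(s)$ are
positive, so the pivots of the block are nonzero and have sign $s$.
\hfill$\square$

\begin{Lemma}\label{functions}
The formulas
\begin{equation}
K^n_{l,m}=c^n_{l,m}+\langle y^n_l,y^n_m\rangle,\qquad
y^n_m=y^{n-1}_m-\frac{y^{n-1}_nK^{n-1}_{n,m}}{K^{n-1}_{n,n}},\qquad l,m>n,
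\label{Ky}
\end{equation}
define solutions $y^n_m$ of type $\kappa_m$ for the potential
$u-2\partial_1^2\sum_{j\le n}\log|K^{j-1}_{j,j}|$. Their limits are
\begin{equation}
(y^n_m)^\pm=\prod_{j=1}^n
\Bigl(\frac{\kappa_m-\lambda_j}{\kappa_m-\bar\lambda_j}\Bigr)
^{\theta(\pm\lambda_{j\Im})},\qquad m\ne f.\label{ylim}
\end{equation}
One has $\lambda_{n\Im}K^{n-1}_{n,n}>0$. The matrix $K^n$, with $y^n$ appended as
its last row, results from $n$ steps of the elimination~(\ref{gauss}).
\end{Lemma}

{\sl Proof}. Suppose the statement holds for $n-1$. We apply Lemma~\ref{step}
with $\psi=y^{n-1}_n$, $c=c^{n-1}_{n,n}$, and the pairs
$(y^{n-1}_m,c^{n-1}_{n,m})$, $m>n$. Here $\psi^\pm\ne0$ by~(\ref{ylim})
and~(\ref{order}), and $c\lambda_{n\Im}>0$ by Lemma~\ref{constants}. The pairs
are admissible, because $|\kappa_{m\Im}|<|\lambda_{n\Im}|$ for $m\neq F$, while
$c^{n-1}_{n,F}=0$. In this application $\Delta=K^{n-1}_{n,n}$,
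$\omega=K^{n-1}_{n,m}$, and $\tilde\phi=y^n_m$. Parts (i) and (ii) of the lemma
give the potential, the types, and~(\ref{ylim}). Now add~(\ref{key})
to~(\ref{rule}). The $\theta$-terms cancel, and we are left with
\[
K^n_{l,m}=K^{n-1}_{l,m}-\frac{K^{n-1}_{l,n}K^{n-1}_{n,m}}{K^{n-1}_{n,n}}.
\]
Together with the second formula in~(\ref{Ky}), this is~(\ref{gauss}).
\hfill$\square$

\medskip
{\sl Proof of Theorem~\ref{T2}}. The upper left $n\times n$ block of $K^0$ is
$A_n$. By Lemma~\ref{functions} and~(\ref{minors}),
$\det A_n=\prod_{j\le n}K^{j-1}_{j,j}$ has the stated sign. Moreover, $y^n_F$
and $y^n_f$ equal the right-hand sides of~(\ref{solF}).

We check by induction that $y^n_F=F_n$ and $y^n_f=f_n$. Assume this for $n-1$,
and set $k=\lambda_n$ for a moment. By~(\ref{compat}), in the first $n-1$ rows
and in the appended row, column $n$ of the initial matrix is the sum of columns
$F$ and $f$. Hence~(\ref{minors}) gives
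\[
y^{n-1}_n=F_{n-1}(x,\lambda_n)+f_{n-1}(x,\lambda_n)=\psi_n.
\]
By Lemma~\ref{constants} it follows that $K^{n-1}_{n,n}=\Delta_n$, and that for
every $k$ formula~(\ref{Ky}) with $m=F$ and $m=f$ is exactly (\ref{recF}) and
(\ref{recf}). This proves (\ref{solD}) and (\ref{solF}). Expanding along the
last column and using~(\ref{minors}), we see that the right-hand side
of~(\ref{solg}) is $y^{n-1}_n\det A_{n-1}/\det A_n=g_n$.

For the converse we proceed by induction on $n$. Define
$c_{l,n}=\overline{c_{n,l}}=\gamma_l(\lambda_n)$ for $l<n$. Then~(\ref{param})
consists of two linear equations, for a real $c_{n,n}$ and for $\gamma_n(k)$,
in which the unknowns have coefficient $1$. By~(\ref{sign}) all leading minors
of $\pm C_n(\pm)$ are positive, which is~(\ref{pos}). \hfill$\square$

\medskip
{\sl Proof of statements 1--5 of Theorem~\ref{T1}}. By the converse just proved,
every recursion is of the form~(\ref{Ky}). So convergence, smoothness, the sign
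of $\Delta_n$, and statements 2, 3, and 5 are contained in Lemmas~\ref{step}
and~\ref{functions}. By~(\ref{minors}), $F_n$ and the integral $K^{n-1}_{n,F}$
in~(\ref{recF}) are linear combinations of the analytic functions $\Phi(x,k)$
and $\beta_l(x,k)$, with coefficients independent of $k$. The dependence of
$f_n$ on $k$ is evident from~(\ref{recf}).

For statement 4, suppose that $f_{n-1}$ and $\partial_1f_{n-1}$ are
$O(e^{-|\lambda_{n-1,\Im}x_1|})$; for $n=1$ they vanish. By~(\ref{order}), the
product $\overline\psi_nf_{n-1}$ and the corresponding Wronskian $W$ decay
exponentially at both ends. So $b_n$ converges and is independent of $x_2$. The
bracket in~(\ref{recf}) tends to $B_n+b_n$ at $\lambda_{n\Im}\infty$ and to
$B_n$ at $-\lambda_{n\Im}\infty$, while $f_{n-1}/g_n\to0$ by statement 3. This
gives the two limits. The bracket and its $x_1$-derivative are $O(1)$, so
Lemma~\ref{step}(ii) yields the supposed bounds with $n$ in place of $n-1$.
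\hfill$\square$

\section{Properties of the Jost solutions}

It remains to prove statement 6, which requires a bound uniform in $x_2$. We get
it from the positivity of Gram matrices, used for one half plane
in~\cite[Proposition~4]{LM}. We combine this with the familiar argument that a
quasidefinite matrix is invertible~\cite{Vanderbei}. Let $C_b^\infty$ denote the
class of functions bounded on the plane together with all their derivatives.

\begin{Lemma}\label{bounded}
$\chi_n(\cdot,k)\in C_b^\infty$.
\end{Lemma}

{\sl Proof}. Let $D=\mathrm{diag}(E_{\lambda_1},\dots,E_{\lambda_n})$ and
$Q=DA_n^{-1}D^\dagger$. By~(\ref{solF}),
\[
F_n/E_k=\chi-\bigl(\Phi(x)D^{-1}\bigr)\,Q\,\bigl((D^\dagger)^{-1}\beta/E_k\bigr).
\]
The two factors in parentheses are in $C_b^\infty$ by (\ref{decay}) and
(\ref{pair}). For the same reason so is
$S_j=(D^\dagger)^{-1}(\partial_jA_n)D^{-1}$. We have
$\partial_jQ=\mu_jQ+Q\mu_j^\dagger-QS_jQ$ with the constant matrix
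$\mu_j=(\partial_jD)D^{-1}$. It is therefore enough to bound $Q$ itself.

Split a vector as $w=w_++w_-$ according to the signs of the $\lambda_{j\Im}$.
Since $Q^{-1}$ is Hermitian, (\ref{pos}) gives
\begin{align*}
\mathrm{Re}\,(w_+-w_-)^\dagger Q^{-1}w
&=w_+^\dagger Q^{-1}w_+-w_-^\dagger Q^{-1}w_-\\
&\ge\sum_\pm\int_{\pm t<0}dt\,\Bigl|\sum_j(w_\pm)_j\,
\chi(x_1+t,x_2,\lambda_j)e^{-i\lambda_jt}\Bigr|^2.
\end{align*}
The last form is positive definite for each $x$, because the terms of the inner
sum decay at different rates as $|t|\to\infty$. It depends continuously on $x$.
As $|x|\to\infty$, it tends by~(\ref{decay}) to the same form with
$\chi\equiv1$, which is positive definite too. By compactness it is at least
$\delta|w|^2$, with $\delta>0$ independent of $x$. Hence
$|Q^{-1}w|\ge\delta|w|$, that is, $\|Q\|\le1/\delta$. \hfill$\square$

\medskip
The kernel in~(\ref{modified}) is singular and $u_n\chi_n$ does not decay, so we
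specify the meaning of the inner integral. It is the convolution of the
distribution $\partial_1G_0$ with $\zeta_Ru_n\chi_n$, in the pointwise limit
$R\to\infty$. Here $\zeta_R(x)=\zeta(x/R)$, and $\zeta$ is any smooth compactly
supported function equal to $1$ near the origin.

\medskip
{\sl Proof of statement 6 of Theorem~\ref{T1}}. Let
$P=i\partial_2+\partial_1^2-2ik\partial_1$, so that $P\chi_n=u_n\chi_n$. The
symbol of $P$ is $p=2k\alpha-\alpha^2-\eta$. By~(\ref{green}), convolution with
$\partial_1G_0$ is the Fourier multiplier $T$ with symbol $i\alpha/p$. Thus
$TP=\partial_1$ on test functions, and
\[
T(\zeta_Ru_n\chi_n)=\partial_1(\zeta_R\chi_n)-Tr_R,\qquad
r_R=(P\zeta_R)\chi_n+2\,\partial_1\zeta_R\,\partial_1\chi_n.
\]
By Lemma~\ref{bounded}, $r_R$ and its derivatives are $O(1/R)$. They are
supported in an annulus of area $O(R^2)$ that recedes to infinity. So $r_R$ is
bounded in the Sobolev space $H^2(\mathbb R^2)$ and tends to zero weakly there.

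Since $|\alpha/p|\le1/(2|k_\Im|)$, the operator $T$ is bounded on $H^2$.
Evaluation at a point is continuous on $H^2$, so $Tr_R\to0$ at every point. The
inner integral in~(\ref{modified}) therefore equals $\partial_1\chi_n$.
By~(\ref{an}), $\chi_n\to1$ as $x_1\to-k_\Im\infty$, and integration over $y_1$
gives~(\ref{modified}). \hfill$\square$

\end{document}
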